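\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[parfill]{parskip}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vg}{V_{\rm good}}
\newcommand{\Vb}{V_{\rm bad}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof for Coloring Partially Colorable Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is $(1-\epsilon)$-partially $3$-colorable if deleting at most $\epsilon n$ vertices makes it $3$-colorable. Ghoshal, Louis and Raychaudhury showed how to color all but $3\epsilon n/\gamma$ vertices of such a graph with $\tilde O(n^{1/4+O(\sqrt\gamma)})$ colors in polynomial time.

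We give a short, self-contained proof, with the bounds $\epsilon n/\gamma$ and $\tilde O(n^{1/4+3\gamma})$. The algorithm gives the vertices Gaussian heights. Its color classes are the local maxima of the graph and the local maxima of a random neighborhood. The analysis is one union bound, applied twice. The same argument proves their theorem on semi-random instances, with fewer deleted vertices.
\end{abstract}

\section{Introduction}

Algorithms for coloring $3$-colorable graphs rely on a promise that a single misplaced vertex can destroy. Ghoshal, Louis and Raychaudhury~\cite{GLR19} asked what can be done when the promise holds only on most of the graph.

\begin{definition}
A graph $G=(V,E)$ on $n$ vertices is \emph{$(1-\epsilon)$-partially $3$-colorable} if there is a partition $V=\Vg\uplus\Vb$ with $|\Vb|\le\epsilon n$ and $G[\Vg]$ $3$-colorable. The vertices of the two parts are called \emph{good} and \emph{bad}.
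\end{definition}

The partition is not given to the algorithm. The main theorem of~\cite{GLR19} says that, for $\gamma\in[\epsilon,1/100]$, a randomized polynomial time algorithm can delete at most $3\epsilon n/\gamma$ vertices and color the rest with $\tilde O(n^{1/4+O(\sqrt\gamma)})$ colors. Here $\tilde O$ suppresses powers of $\log n$. The purpose of this paper is to prove that theorem more simply.

\subsection{Our Results}

We prove the theorem in a slightly stronger form.

\begin{restatable}{theorem}{ColMain}\label{thm:main}
Given a $(1-\epsilon)$-partially $3$-colorable graph $G=(V,E)$ and $\gamma\in(0,1/10]$, a randomized polynomial time algorithm finds a set $S$ with $|S|\le\epsilon n/\gamma$ and, with probability at least $1-1/n$, a proper coloring of $G[V\setminus S]$ with $O(n^{1/4+3\gamma}\log^{3/2}n)$ colors.
\end{restatable}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:general}. Its only outside ingredient is that semidefinite programs (SDPs) can be solved in polynomial time.

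The other principal theorem of~\cite{GLR19} concerns the following model.

\begin{definition}
A \emph{semi-random instance} with parameters $(n,\epsilon,p)$ is built in three stages. An adversary chooses a partition $V=\Vg\uplus\Vb$ with $|\Vb|\le\epsilon n$, a $3$-colorable graph on $\Vg$, and any graph on $\Vb$. Each pair in $\Vg\times\Vb$ then becomes an edge independently with probability $p$. Finally, the adversary may add further edges between the two parts.
\end{definition}

\begin{restatable}{theorem}{ColRandom}\label{thm:random}
Fix $\theta\in(0,1]$, and let $\mathcal A$ be a polynomial time algorithm that, for all large $m$, colors $3$-colorable graphs on $m$ vertices with at most $m^\theta$ colors. Given a semi-random instance with $p\ge\max\{160\epsilon/\theta,\,4n^{-\theta/3}\}$, a randomized polynomial time algorithm finds a set $S$ with $|S|\le40\epsilon n/\theta$ and, with high probability, a proper coloring of $G[V\setminus S]$ with at most $n^\theta$ colors.
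\end{restatable}

The corresponding bound in~\cite{GLR19} is $|S|=O(\epsilon\theta^{-2}np^{-O(1/\theta)})$. It exceeds $n$ for the values of $p$ that we exclude, so Theorem~\ref{thm:random} implies their statement in full (see Section~\ref{sec:random}).

\subsection{Related Work}

\paragraph{$3$-colorable graphs.}
Wigderson~\cite{Wig83} obtained $O(\sqrt n)$ colors by repeatedly coloring and removing large neighborhoods. Karger, Motwani and Sudan~\cite{KMS98} combined this degree reduction with Gaussian rounding of an SDP to obtain $\tilde O(n^{1/4})$ colors. After many improvements, recently~\cite{BHL26,NT26,MM26,Ana26}, Deguchi, Kawarabayashi, Yoneda and Yoneda~\cite{DKYY26} reached $O(n^{0.1537})$.

\paragraph{Partially $3$-colorable graphs.}
The proof in~\cite{GLR19} first uses an SDP with slack variables to find a large subgraph with a vector $(3+O(\gamma))$-coloring. It projects the vectors of each neighborhood to an approximate vector $2$-coloring, and deduces that neighborhoods have no short odd cycles. A Ramsey-type theorem (see~\cite{MS85}) then colors the neighborhoods. This permits degree reduction, after which a separate analysis rounds the remaining low-degree graph.

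One can instead follow the first step by a rounding theorem for vector $k$-colorings with real $k$. The shortest such route that we know uses Halperin, Nathaniel and Zwick~\cite[Section~3]{HNZ02}. It needs the bounded-degree theorem and the projection lemma of~\cite{KMS98}, an induction on $\lfloor k\rfloor$ that balances degrees at each level, and repeated extraction of independent sets. It already gives the exponent $1/4+O(\gamma)$. The much longer analysis in~\cite[Theorem~2]{DKYY26} gives $1/5+O(\gamma)$. Our contribution in Theorem~\ref{thm:main} is therefore the proof, and we do not claim the exponent as new.

\paragraph{Local maxima and other borrowed ideas.}
Local maxima of independent heights appear in the standard proof of the Caro--Wei bound~\cite{AS16}. Harangi and Vir\'ag~\cite{HV15} use local maxima of correlated Gaussians, and~\cite{DKYY26} use them to round vector colorings. Lemma~\ref{lem:gauss} is the tail comparison of~\cite{KMS98}, stated without reference to a graph. Using neighborhoods for high-degree vertices is Wigderson's idea. Sampling those neighborhoods at random is the usual construction of a dominating set~\cite{AS16}. Representing a deleted vertex by the zero vector is familiar from the Lov\'asz $\vartheta$-function.

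\subsection{Discussion and Proof Overview}

{\bf Adversarial model}: Represent the three colors by unit vectors at angles of $120^\circ$, and the bad vertices by zero. Then $\|v_i+v_j\|\le1$ on \emph{every} edge, so the SDP needs no slack variables. We maximize the total squared length and delete the short vectors. Among the vectors that remain, the sum over any triangle is nearly zero.

Give vertex $i$ the height $X_i=\ip{g}{v_i}$, where $g$ is Gaussian. The event that $i$ is higher than its neighbor $j$ can be written in two ways:
\[
2X_i>X_i+X_j\qquad\text{or}\qquad 2X_i+X_u>X_i+X_j+X_u .
\]
In the first form, the left side has variance about $4$ and the right side has variance at most $1$. Hence a vertex of degree $d$ is a local maximum with probability at least about $d^{-1/3}$. In the second form, if $u,i,j$ is a triangle, the right side has almost no variance. Hence $i$ is often a local maximum inside the neighborhood of any given neighbor $u$. A random $u$ is a neighbor of $i$ with probability at least $d/n$, and $\max\{d^{-1/3},d/n\}\ge n^{-1/4}$ for every $d$.

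So one fixed random experiment colors every vertex with probability at least about $n^{-1/4}$, and it suffices to repeat it. Neither the graph nor the vectors change between rounds. This removes the projection lemma, the odd cycles, the Ramsey-type theorem, the degree reduction loop and the induction.

{\bf Semi-random model}: We use the random edges only to ensure that bad vertices have high degree. Random neighborhoods color all high-degree vertices with few colors. What remains is $3$-colorable and can be passed to $\mathcal A$. The packings of odd cycles that~\cite{GLR19} use to recognize bad vertices are not needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $g$ is a standard Gaussian vector in $\R^n$, and $\kappa=1/(80\sqrt{\ln 2n})$. The upper tail of a standard Gaussian at $t\ge0$ is
\begin{equation}\label{eq:tail}
Q(t)=e^{-t^2/2}h(t),\qquad\text{where}\quad h(t)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ty-y^2/2}\,dy .
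\end{equation}
The function $h$ is decreasing. Also $h(t)\ge1/(7(1+t))$, because the integrand is at least $1/e$ for $y\le1/(1+t)$.

The next lemma bounds the chance that a long vector has a larger projection than many short ones.

\begin{lemma}\label{lem:gauss}
Let $0<\rho\le1$ and $1\le d\le n$. Let $a\ne0$ be a vector, and let $B$ be a set of at most $d$ vectors such that $(1+1/\rho)\|b\|^2\le\|a\|^2$ for all $b\in B$. Then
\[
\Pr\big[\ip ga>\ip gb\text{ for all }b\in B\big]\ge\kappa\,d^{-\rho}.
\]
\end{lemma}

\begin{proof}
Scale so that $\|a\|=1$. Put $t=\sqrt{2\rho\ln 2d}$ and $s=t\sqrt{1+1/\rho}$, so that $s^2=t^2+2\ln 2d$. Each $b\in B$ has $\|b\|\le t/s$. By~\eqref{eq:tail},
\[
\Pr[\ip gb\ge t]\le Q(s)\le Q(t)/(2d).
\]
By the union bound, the probability that $\ip ga\ge t>\ip gb$ for all $b\in B$ is at least
\[
Q(t)-d\cdot\frac{Q(t)}{2d}=\frac{Q(t)}2\ge\frac{(2d)^{-\rho}}{14(1+t)}\ge\kappa\,d^{-\rho}.\qedhere
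\]
\end{proof}

\section{Approximation Algorithm for the General Setting}\label{sec:general}

We now prove the main theorem, using Algorithm~\ref{alg:main}.

\ColMain*

We write $N(i)$ for the set of neighbors of $i$ in the graph $G'$ that remains after the deletion step. For a set $U$ of vertices of $G'$, its set of \emph{local maxima} is
\[
M_g(U)=\{i\in U:\ \ip g{v_i}>\ip g{v_j}\text{ for all }j\in N(i)\cap U\}.
\]
This set is always independent, so the algorithm never gives adjacent vertices the same color.

\begin{algorithm}[ht]
\caption{Local-Maxima-Coloring}\label{alg:main}
Solve the SDP: maximize $\sum_{i\in V}\|v_i\|^2$ subject to $\|v_i\|^2\le1$ for all $i\in V$ and $\|v_i+v_j\|^2\le1$ for all $\{i,j\}\in E$\;
Let $S\gets\{i:\|v_i\|^2<1-\gamma\}$, $V'\gets V\setminus S$ and $G'\gets G[V']$; stop if $V'$ is empty\;
\For{$T=\lceil2\kappa^{-1}n^{1/4+3\gamma}\ln n\rceil$ rounds}{
Draw a fresh Gaussian $g$ and, independently, a uniform vertex $u\in V'$\;
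Give one new color to the uncolored vertices of $M_g(V')$, and another to those of $M_g(N(u))$\;
}
\end{algorithm}

\begin{claim}[Removing Short Vectors]\label{cl:delete}
$|S|\le\epsilon n/\gamma$.
\end{claim}

\begin{proof}
Map the three color classes of $G[\Vg]$ to three unit vectors with sum zero, and map $\Vb$ to zero. This solution is feasible and has value $|\Vg|$. The optimal solution therefore satisfies\footnote{An approximate optimum suffices. The feasible Gram matrices form a bounded convex set containing a ball around $I/4$, so the ellipsoid method finds a feasible solution within any additive error $\eta$ in time polynomial in $n$ and $\log(1/\eta)$. If the input $\gamma$ has denominator $r$, take $\eta<1/r$. Then $\gamma|S|\le|\Vb|+\eta$ still implies $\gamma|S|\le|\Vb|$. As usual, we treat the factorization of the Gram matrix and Gaussian sampling as exact.}
\[
\gamma|S|\le\sum_{i\in V}(1-\|v_i\|^2)\le|\Vb|\le\epsilon n.\qedhere
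\]
\end{proof}

\begin{claim}[Local Maxima]\label{cl:max}
Let $i$ have degree $d\ge1$ in $G'$. Then
\begin{enumerate}
\item[(a)] $\Pr_g[i\in M_g(V')]\ge\kappa\,d^{-(1+2\gamma)/3}$;
\item[(b)] $\Pr_g[i\in M_g(N(u))]\ge\kappa\,n^{-10\gamma}$ for every $u\in N(i)$.
\end{enumerate}
\end{claim}

\begin{proof}
In both parts we apply Lemma~\ref{lem:gauss} to vectors $a$ and $b_j$ with $a-b_j=v_i-v_j$.

(a) Take $a=2v_i$, and $b_j=v_i+v_j$ for $j\in N(i)$. Then $\|a\|^2\ge4-4\gamma$ and $\|b_j\|^2\le1$. The lemma applies with $\rho=1/(3-4\gamma)$, which is at most $(1+2\gamma)/3$.

(b) Take $a=2v_i+v_u$, and $b_j=v_i+v_j+v_u$ for $j\in N(i)\cap N(u)$. Then $\|a\|\ge2\|v_i\|-1\ge0.8$. Since $u,i,j$ form a triangle in $G'$,
\[
\|b_j\|^2=\|v_i+v_j\|^2+\|v_j+v_u\|^2+\|v_u+v_i\|^2-\|v_i\|^2-\|v_j\|^2-\|v_u\|^2\le3\gamma .
\]
The lemma applies with $\rho=10\gamma$, because $(1+1/\rho)\cdot3\gamma=3\gamma+0.3\le0.8^2$.
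\end{proof}

{\bf Putting things together}: An isolated vertex of $G'$ is colored in the first round. Let $i$ have degree $d\ge1$. In each round, $u\in N(i)$ with probability at least $d/n$. By Claim~\ref{cl:max}, the probability that $i$ lies in one of the two sets of the round is at least
\[
\kappa\max\big\{d^{-(1+2\gamma)/3},\ d\,n^{-1-10\gamma}\big\}
\ \ge\ \kappa\,d^{-\gamma/2}\,n^{-1/4-5\gamma/2}
\ \ge\ \kappa\,n^{-1/4-3\gamma},
\]
where the first step uses $\max\{x,y\}\ge x^{3/4}y^{1/4}$. The rounds are independent, so $i$ stays uncolored with probability at most $n^{-2}$. Thus, with probability at least $1-1/n$, all of $V'$ is colored, using at most $2T=O(n^{1/4+3\gamma}\log^{3/2}n)$ colors. Together with Claim~\ref{cl:delete}, this proves Theorem~\ref{thm:main}.\qed

\section{Algorithm for Semi-random Instances}\label{sec:random}

Part (b) of Claim~\ref{cl:max} also gives the semi-random theorem.

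\ColRandom*

Set $D=n^{1-\theta/3}$, and call a vertex of $G'$ \emph{heavy} if its degree in $G'$ is at least $D$. The vertex $u_0$ in Algorithm~\ref{alg:random} serves only to lower the color count from $(1+o(1))n^\theta$ to $n^\theta$.

\begin{algorithm}[ht]
\caption{Semi-random-Coloring}\label{alg:random}
Run lines 1 and 2 of Algorithm~\ref{alg:main} with $\gamma=\theta/40$\;
\If{there is a heavy vertex $u_0$}{
\For{$T'=\lceil n^{3\theta/5}\rceil$ rounds}{
Draw a fresh Gaussian $g$ and, independently, a uniform vertex $u\in V'$\;
Give one new color to the uncolored vertices of $M_g(N(u))$, and another to those of $M_g(N(u_0))$\;
}
}
Color the remaining vertices of $G'$ by $\mathcal A$, using new colors\;
\end{algorithm}

\subsection{Correctness of the algorithm}

Claim~\ref{cl:delete} gives $|S|\le40\epsilon n/\theta\le pn/4$.

\begin{claim}\label{cl:heavy}
With high probability, every bad vertex outside $S$ is heavy.
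\end{claim}

\begin{proof}
The hypothesis on $p$ gives $\epsilon\le1/160$ and $pn\ge n^{2/3}$. The number of random edges at a bad vertex is binomial with mean at least $0.99pn$. By the Chernoff and union bounds, with probability $1-ne^{-\Omega(pn)}$ every bad vertex has degree at least $pn/2$ in $G$. Deleting $S$ leaves it at least $pn/4\ge D$ neighbors.
\end{proof}

{\bf Putting things together}: Assume the event of Claim~\ref{cl:heavy}. If no vertex is heavy, then $G'$ is $3$-colorable and $\mathcal A$ uses at most $n^\theta$ colors. (A small input to $\mathcal A$ can be padded with isolated vertices.)

Otherwise, consider a vertex that is heavy or lies in $N(u_0)$. By Claim~\ref{cl:max}(b), each round selects it with probability at least $(D/n)\kappa n^{-\theta/4}=\kappa n^{-7\theta/12}$. Since $3/5>7/12$, with high probability the loop colors all such vertices. At most $n-D$ vertices remain, and all of them are good. For large $n$, the total number of colors is at most
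\[
2T'+(n-D)^\theta\le2\lceil n^{3\theta/5}\rceil+n^\theta-\theta n^{2\theta/3}\le n^\theta .
\]
This proves Theorem~\ref{thm:random}.\qed

{\bf The remaining values of $p$}: The theorem of~\cite{GLR19} assumes $\epsilon=\Omega(\log n/n)$, and its proof gives $|S|\le500\epsilon\theta^{-2}np^{-10/\theta}$. This bound is always at least $40\epsilon n/\theta$. It exceeds $n$ if $p<160\epsilon/\theta$. For large $n$ it also exceeds $n$ if $p<4n^{-\theta/3}$, since then $p^{-10/\theta}\ge n$. To obtain their guarantee for all $p$, it therefore suffices to return $S=V$ whenever Algorithm~\ref{alg:random} fails to find a proper $n^\theta$-coloring within its time bound.

\section{Conclusion}

Both theorems of~\cite{GLR19} on partial $3$-coloring follow from one comparison of Gaussian tails, applied to sums over edges and sums over triangles. Better exponents are possible with deeper tools. Appendix~\ref{sec:fifth}, which is not used above, gives a short derivation of the exponent $1/5+O(\gamma)$ from Ehrhard's inequality. We do not know whether the best exponent for $3$-colorable graphs can be matched in the adversarial partial setting.

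\begin{thebibliography}{DKYY26}

\bibitem[Ana26]{Ana26}
E.~Anand. Coloring 3-colorable graphs with $O(n^{4/23})$ colors via a Gaussian-cover recursion. arXiv:2610.01071, 2026.

\bibitem[AS16]{AS16}
N.~Alon and J.~Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

\bibitem[BHL26]{BHL26}
N.~Bansal, N.~Huang and E.~Lee. Improved SDP-based algorithm for coloring 3-colorable graphs. arXiv:2602.05904, 2026.

\bibitem[DKYY26]{DKYY26}
K.~Deguchi, K.~Kawarabayashi, H.~Yoneda and M.~Yoneda. An $O(n^{0.1537})$-coloring algorithm for 3-colorable graphs. arXiv:2610.35859, 2026.

\bibitem[Ehr83]{Ehr83}
A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Mathematica Scandinavica}, 53:281--301, 1983.

\bibitem[GLR19]{GLR19}
S.~Ghoshal, A.~Louis and R.~Raychaudhury. Approximation algorithms for partially colorable graphs. In \emph{APPROX/RANDOM}, LIPIcs 145, 28:1--28:20, 2019. arXiv:1908.11631.

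\bibitem[HNZ02]{HNZ02}
E.~Halperin, R.~Nathaniel and U.~Zwick. Coloring $k$-colorable graphs using relatively small palettes. \emph{Journal of Algorithms}, 45(1):72--90, 2002. arXiv:cs/0105029.

\bibitem[HV15]{HV15}
V.~Harangi and B.~Vir\'ag. Independence ratio and random eigenvectors in transitive graphs. \emph{Annals of Probability}, 43(5):2810--2840, 2015.

\bibitem[KMS98]{KMS98}
D.~Karger, R.~Motwani and M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{Journal of the ACM}, 45(2):246--265, 1998.

\bibitem[MM26]{MM26}
K.~Makarychev and Y.~Makarychev. Sharper Gaussian covers in the Bansal--Huang--Lee coloring framework. arXiv:2609.40136, 2026.

\bibitem[MS85]{MS85}
B.~Monien and E.~Speckenmeyer. Ramsey numbers and an approximation algorithm for the vertex cover problem. \emph{Acta Informatica}, 22:115--123, 1985.

\bibitem[NT26]{NT26}
I.~Narang and Y.~Tang. Improved SDP coloring of 3-colorable graphs from recursive Gaussian certificates. arXiv:2609.33684, 2026.

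\bibitem[Wig83]{Wig83}
A.~Wigderson. Improving the performance guarantee for approximate graph coloring. \emph{Journal of the ACM}, 30(4):729--735, 1983.

\end{thebibliography}

\appendix

\section{A Better Exponent from Ehrhard's Inequality}\label{sec:fifth}

\begin{proposition}\label{prop:fifth}
The number of colors in Theorem~\ref{thm:main} can be replaced by $\tilde O(n^{1/5+O(\gamma)})$.
\end{proposition}

For fixed $\gamma$ this follows from~\cite[Theorem~2]{DKYY26}, and the use of Ehrhard's inequality is taken from that paper. A related variance bound for Gaussian maxima is used in~\cite{Ana26}. We replace the iterated lifting of Gaussian covers in~\cite{DKYY26} by one application of the pigeonhole principle.

\begin{fact}[Ehrhard~\cite{Ehr83}]\label{fact:ehrhard}
Let $f:\R^n\to\R$ be convex and let $\Phi$ be the standard Gaussian distribution function. Then $r\mapsto\Phi^{-1}(\Pr[f(g)\le r])$ is concave. Equivalently, $f(g)$ has the law of $\varphi(Z)$, where $Z$ is a standard Gaussian and $\varphi:\R\to\R$ is convex and nondecreasing.
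\end{fact}

Put $c=1/2-\gamma$. Every edge of $G'$ has $\ip{v_i}{v_j}\le-c$. Rescale the vectors of $V'$ to unit length, which preserves these inequalities, and write $X_i=\ip g{v_i}$. Set
\[
L=\sqrt{2\ln n},\qquad z=\frac L{\sqrt{50}},\qquad t=\Big(\frac{4.5}{\sqrt{50}}+2\gamma\Big)\frac L{1+c},\qquad q=Q(t)Q(z).
\]
Since $t=(3/\sqrt{50}+O(\gamma))L$, equation~\eqref{eq:tail} gives $q=\Omega(n^{-1/5-O(\gamma)}/\log n)$.

\begin{lemma}\label{lem:peel}
Every nonempty $U\subseteq V'$ contains a vertex $i$ such that, with probability at least $q$, we have $X_i>t$ and $X_j\le t$ for all $j\in N(i)\cap U$.
\end{lemma}

\begin{proof}
By the pigeonhole principle and the symmetry $g\mapsto-g$, there is an $i\in U$ for which the event $\mathcal E=\{X_i=-\max_{j\in U}|X_j|\}$ has probability at least $1/(2n)$. We may assume that $N(i)\cap U$ is nonempty. For $j$ in this set, write $X_j=-c_jX_i+R_j$, where $c_j=-\ip{v_i}{v_j}\ge c$. The family $(R_j)$ is independent of $X_i$, and each $R_j$ has variance at most $1-c^2$. Let $R=\max_jR_j$. The desired event holds whenever $X_i>t$ and $R\le(1+c)t$. Taking $\varphi$ from Fact~\ref{fact:ehrhard} for $R$, it therefore suffices to show that $\varphi(-z)\le(1+c)t$.

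Let $x\mapsto\mu L+\sigma x$ be a supporting line of $\varphi$ at $-z$. Then $\sigma\ge0$, and we are done unless $\mu>0$. On $\mathcal E$ we have $X_i\le0$ and $X_j\le-X_i$, so $R+(1-c)X_i\le0$. Hence
\[
\frac1{2n}\le Q\bigg(\frac{\mu L}{\sqrt{\sigma^2+(1-c)^2}}\bigg).
\]
As $Q(x)\le\frac12e^{-x^2/2}$, this gives $\mu^2\le\sigma^2+(1-c)^2$. Next, for $\lambda=L/\mu$,
\[
e^{\lambda\mu L+\lambda^2\sigma^2/2}\le\mathbb E\,e^{\lambda R}\le\sum_j\mathbb E\,e^{\lambda R_j}\le e^{L^2/2+\lambda^2(1-c^2)/2},
\]
which gives $\mu^2\le1-c^2-\sigma^2$. Averaging the two bounds gives $\mu^2\le1-c$. With $\tau=\min\{\sigma,1/2\}$, the first and last of these bounds yield $\mu\le\sqrt{\tau^2+1/4}+2\gamma$. Therefore
\[
\frac{\varphi(-z)}L=\mu-\frac\sigma{\sqrt{50}}\le\sqrt{\tau^2+1/4}-\frac\tau{\sqrt{50}}+2\gamma\le\frac{4.5}{\sqrt{50}}+2\gamma .
\]
The last inequality holds at $\tau=0$ and $\tau=1/2$, and hence between them by convexity.
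\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fifth}]
Draw $K=\lceil2q^{-1}\ln n\rceil$ independent Gaussians $g_1,\dots,g_K$, and give each $i\in V'$ the list of colors $\{k:\ip{g_k}{v_i}>t\}$. While some uncolored vertex has a color in its list that is in the list of no uncolored neighbor, assign it that color. Adjacent vertices never receive the same color.

For the analysis, order $V'$ by repeatedly removing the vertex given by Lemma~\ref{lem:peel}. This order does not depend on the samples. With probability at least $1-n(1-q)^K\ge1-1/n$, every list contains a color that is missing from the lists of all later neighbors. In that case the earliest uncolored vertex can always be colored, so the procedure colors all of $V'$.
\end{proof}

\end{document}
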